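\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\U}{\mathrm U}
\newcommand{\Z}{\mathrm Z}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Capelli Identities\\ for Classical Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Molev and Nazarov for the Capelli
elements of $\so_N$ and $\spl_N$, and of the corresponding Capelli identities.
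Generating functions reduce the problem to a calculation in rank one.
\end{abstract}

\section{Introduction}

The classical Capelli identity [C] concerns the action of $\gl_N$ on
polynomials in the entries $x_{bi}$ of an $M\times N$ matrix. It exhibits
central elements of $\U(\gl_N)$ which act as the operators
\[
\sum_{b_1<\dots<b_k}\ \sum_{i_1<\dots<i_k}
\det[x_{b_pi_q}]\,\det[\partial_{b_pi_q}].
\]
Each of these elements is determined by its leading term and by its
vanishing in small representations.

Let $\g$ be $\so_N$ or $\spl_N$. Molev and Nazarov [MN] used the same two
conditions to define central elements $C_k$ and $D_k$ of $\U(\g)$. Their main
results describe these elements in two ways. First, $C_k$ and $D_k$ are
special values of traces of certain products of matrices over $\U(\g)$
[MN, Theorems 3.2 and 3.3]. Second, $C_k$ for $\so_N$ and $D_k$ for $\spl_N$ are
quadratic expressions in Pfaffians and Hafnians respectively, and these act on
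polynomials by explicit differential operators [MN, Theorems 4.1 and 5.1].
The latter two theorems are the Capelli identities for $\g$. In the present
article we prove all four theorems, for all $N$, $M$ and $k$.

The proof of the trace formulas in [MN] uses the reflection equation, the
Yang--Baxter equation and fusion. It factorizes the generator matrix through
$\U(\gl_N)$ on traceless tensors, applies the vanishing theorems for $\gl_N$,
and needs a separate argument to show that the leading term does not depend
on the spectral parameter. We use none of these steps. Our only external tools
are the Poincar\'e--Birkhoff--Witt theorem and the Harish-Chandra isomorphism,
which is already needed to define $C_k$ and $D_k$.

The idea is that a trace over a symmetric or exterior power depends on a
single matrix element, taken between powers of two generic vectors. For the
products in question this matrix element involves only a copy of $\spl_2$
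or $\so_2$ attached to the two vectors. It satisfies a first order recurrence,
which we solve. At the special value of the parameter the solution
factorizes, and both defining conditions can be read off from the factors.

In Section 2 we define $C_k$ and $D_k$ and prove the criterion which recognizes
them. In Section 3 we write down the factorized expression $K_k$ and apply the
criterion to it; see Theorem 3.3. In Section 4 we expand $K_k$ and obtain the
Capelli identities; see Theorem 4.1. In Section 5 we show that the matrix
products of [MN] specialize to the same $K_k$, which gives the trace formulas;
see Theorem 5.1. Sections 4 and 5 are independent of each other. The further
results of [MN] on the dual Lie algebra and on the Sklyanin determinant
are not discussed here.

Several ingredients are known. The use of vanishing and leading terms
follows [MN] and goes back to Sahi [S] and Okounkov [O]; see also [OO].
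The arguments of Section 2 are adapted from [KS] and [O]. The calculus in two
sets of auxiliary variables, with the functional (3.1) and the relations (3.5),
comes from the work of Itoh and Umeda [IU] and Itoh [I]. Our recurrence is a
generating function form of an expansion of the kind used by Molev [M] for the
Sklyanin determinant. For Pfaffians and Hafnians our argument is a condensed
and uniform version of the one in [MN]. The main simplification comes from the
closed formulas in Propositions 5.3 and 5.4 and from the case $\kappa=1$ of
Theorem 3.3, which we have not found in the literature.

Later work has gone in other directions. Nazarov [N] extended the matrix
products to arbitrary Young diagrams by fusion and found the leading terms of
their traces. Different expressions for $C_k$ and $D_k$ were obtained with
determinants and permanents [IU, W, I], and with the Brauer algebra [IMR].

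\section{The elements $C_k$ and $D_k$}

In this section we fix the notation and characterize the two families.
Let $N\ge2$ and $n=[N/2]$. The indices $i,j$ take the values
$\pm1,\dots,\pm n$, and also $0$ if $N$ is odd. Put
\[
\ep=1,\ \ \theta_i=1\quad\text{for }\g=\so_N;\qquad\quad
\ep=-1,\ \ \theta_i=\sgn i\quad\text{for }\g=\spl_N .
\]
Equip $V=\CC^N$ with the form $\langle e_i,e_j\rangle=\theta_i\delta_{i,-j}$,
and let $G$ be its isometry group. The Lie algebra $\g$ is spanned by the
elements $F_{ij}=E_{ij}-\theta_i\theta_jE_{-j,-i}$. Let $\Z(\g)$ be the ring of
$G$-invariants in $\U(\g)$.

A highest vector of weight $\lambda=(\lambda_1,\dots,\lambda_n)$ is annihilated by
the $F_{ij}$ with $i<j$, and $F_{ii}$ multiplies it by $\omega_i$. Here
$(\omega_{-n},\dots,\omega_{-1})=\lambda$ and $\omega_{-i}=-\omega_i$.
Let $\rho=0,\frac12,1$ for $\g=\so_{2n},\so_{2n+1},\spl_{2n}$ respectively, and put
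\[
a_r=(\rho+r-1)^2\quad(r=1,2,\dots),\qquad\quad z_p=(\lambda_p+n-p+\rho)^2 .
\]
By the Harish-Chandra theorem [D, Theorem 7.4.5], taking the eigenvalue on a
highest vector is an isomorphism from $\Z(\g)$ onto the ring of symmetric
polynomials in $z_1,\dots,z_n$. If $Z\in\Z(\g)$ has degree at most $2k$, then so
does its eigenvalue as a polynomial in $\lambda$. The component of degree $2k$
is obtained from the image of $Z$ in $\mathrm S^{2k}(\g)$ by the substitution
$F_{ij}\mapsto\delta_{ij}\omega_i$. We call it the \emph{leading term} of $Z$.

To treat both families at once, fix $k\ge1$ and a sign $\sigma$. Let $\mu=(1^k)$
if $\sigma=-1$, and $\mu=(k)$ if $\sigma=1$. Write
$(z|a)^r=(z-a_1)\cdots(z-a_r)$. The factorial Schur polynomial
\begin{equation}
s_\mu(z_1,\dots,z_n\,|\,a)=
\det\bigl[(z_q|a)^{\mu_p+n-p}\bigr]_{p,q=1}^n\Big/\prod_{p<q}(z_p-z_q)
\end{equation}
has the Schur polynomial $s_\mu(z_1,\dots,z_n)$ as its top component. Both are
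taken to be zero if $\mu$ has more than $n$ parts. Let $Z_k\in\Z(\g)$ be the
element with the eigenvalue $\sigma^ks_\mu(z_1,\dots,z_n|a)$. By the definition
in [MN],
\[
Z_k=C_k\quad\text{for }\sigma=-1,\qquad\quad Z_k=D_k\quad\text{for }\sigma=1 .
\]
If $\lambda$ is a partition with at most $n$ parts, then $(z_1,\dots,z_n)$ is the
point $a_\lambda=(a_{\lambda_1+n},\dots,a_{\lambda_n+1})$.

\begin{lemma}
Let $a_1,a_2,\dots$ be any distinct numbers. A symmetric polynomial
$f(z_1,\dots,z_n)$ of degree less than $k$ which vanishes at all points
$a_\lambda$ with $|\lambda|<k$ is zero.
\end{lemma}

\begin{proof}
Use induction on $n+k$, the cases $n=0$ and $k\le0$ being trivial. Put
$a'=(a_2,a_3,\dots)$. The partitions with $\lambda_n=0$ show that
$f(z_1,\dots,z_{n-1},a_1)$ satisfies the hypothesis for $n-1$ and $a'$, so it is
zero. Hence $f=g\cdot\prod_p(z_p-a_1)$. The partitions with $\lambda_n>0$ show
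that $g$ satisfies the hypothesis for $k-n$ and $a'$. So $g=0$.
\end{proof}

\begin{proposition}
Let $Z\in\Z(\g)$ have degree at most $2k$ and leading term
$\sigma^ks_\mu(\lambda_1^2,\dots,\lambda_n^2)$. If $Z$ acts as zero in $V^{\ot l}$
for all $l<k$, then $Z=Z_k$.
\end{proposition}

\begin{proof}
The eigenvalues of $Z$ and $Z_k$ differ by a polynomial in $z_1,\dots,z_n$ of
degree less than $k$. By Lemma 2.1 it suffices to show that both vanish at
$a_\lambda$ for $|\lambda|<k$.

The tensor product of the vectors $e_{-n}\wedge\dots\wedge e_{c-1-n}$, where $c$
runs over the column lengths of $\lambda$, is a highest vector of weight
$\lambda$ in $V^{\ot|\lambda|}$. This settles the case of $Z$. Next, the $(p,q)$
entry of the determinant in (2.1) vanishes at $a_\lambda$ unless
$\lambda_q-q\ge\mu_p-p$. Summing these inequalities along a nonzero term of the
determinant would give $|\lambda|\ge k$. The denominator does not vanish at
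$a_\lambda$, so this settles the case of $Z_k$.
\end{proof}

\section{Reduction to rank one}

In this section we obtain $Z_k$ from a factorized expression in auxiliary
variables. Let $R$ be the algebra generated by $2N$ variables $\xi_i,\zeta_i$
which commute if $\sigma=1$ and anticommute if $\sigma=-1$. Its even part $R_0$
is central. We work in $R\ot\U(\g)$, where the two tensor factors commute, and
we regard $\xi=(\xi_i)$ and $\zeta=(\zeta_i)$ as column vectors.

The symbol $|\cdot|$ applied to a matrix will mean the permanent if $\sigma=1$
and the determinant if $\sigma=-1$. Accordingly, $\chi$ will be the trivial or
the sign character of a symmetric group, and $\Pi_m=\frac1{m!}\sum_w\chi(w)\,w$
the symmetrizer or antisymmetrizer on $V^{\ot m}$. A sequence
$I=(i_1,\dots,i_m)$ is called \emph{ordered} if it increases, weakly for
$\sigma=1$ and strictly for $\sigma=-1$. Put $\xi_I=\xi_{i_1}\cdots\xi_{i_m}$, and
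define $\zeta_I,\theta_I,\omega_I$ similarly. Let $I!$ be the product of the
factorials of the multiplicities in $I$, and let $I^*=(-i_m,\dots,-i_1)$.

On the part of $R$ of bidegree $(m,m)$ define a linear functional by
\begin{equation}
\int\xi_{i_1}\zeta_{j_1}\cdots\xi_{i_m}\zeta_{j_m}
=\frac1{m!}\,\bigl|\langle e_{i_p},e_{j_q}\rangle\bigr|_{p,q=1}^m ,
\end{equation}
and extend it $\U(\g)$-linearly. This is consistent, since both sides have the
same symmetry in the $i_p$ and in the $j_q$. We have
$\xi_I\zeta_{I^*}=\prod_p\xi_{i_p}\zeta_{-i_p}$. So for ordered $I,J$ of length $m$
\begin{equation}
\int\xi_I\zeta_J=\delta_{J,I^*}\,\theta_I\,I!/m!\,.
\end{equation}

An element $T\in\End(V)^{\ot m}\ot\U(\g)$ defines a $\U(\g)$-valued multilinear
form on $V$,
\[
T(y_1,z_1,\dots,y_m,z_m)=
\langle\,y_1\ot\dots\ot y_m,\ T(z_1\ot\dots\ot z_m)\,\rangle ,
\]
where the pairing is taken factor by factor. We substitute $\xi$ and $\zeta$ into
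multilinear forms by expanding, and we write the variables in the order of the
arguments. Put $[T]=T(\xi,\zeta,\dots,\xi,\zeta)$.

\begin{lemma}
We have $\int[T]=\tr\,(\Pi_mT)$, where the trace is taken over $V^{\ot m}$.
\end{lemma}

\begin{proof}
The value $T(e_{i_1},e_{j_1},\dots,e_{i_m},e_{j_m})$ is $\theta_I$ times the entry
of $T$ in row $(-i_1,\dots,-i_m)$ and column $(j_1,\dots,j_m)$. The right hand
side of (3.1) is the same value for $\Pi_m$. So $\int[T]$ is the sum of the
products of corresponding entries of $\Pi_m$ and $T$. The matrix $\Pi_m$ is
symmetric, and the lemma follows.
\end{proof}

Take the $G$-invariant element $F=\sum_{ij}E_{ij}\ot F_{ji}$ of $\End(V)\ot\U(\g)$.
Its form is given by
\begin{equation}
F(e_i,e_j)=\theta_iF_{j,-i}=\theta_iE_{j,-i}-\ep\,\theta_jE_{i,-j}.
\end{equation}
For $y\in\{\xi,\zeta\}$ let $\bar y$ be the row with the entries
$\bar y_{-i}=-\sigma\theta_iy_i$, so that $\bar yz=-\sigma\langle y,z\rangle$. Put
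\[
X=F(\xi,\xi),\quad H=F(\xi,\zeta),\quad Y=F(\zeta,\zeta),\qquad
\alpha=\bar\xi\xi,\quad\tau=\bar\xi\zeta,\quad\beta=\bar\zeta\zeta .
\]
The first three elements lie in the Lie algebra $R_0\ot\g$, and the last three
lie in $R_0$. Everything now depends on the sign
\[
\kappa=\sigma\ep .
\]
Thus $\kappa=-1$ for the pairs $(\so_N,C_k)$ and $(\spl_N,D_k)$, and $\kappa=1$ for
the other two pairs. Let $\pi$ be the representation of $\g$ in $V$.
By (3.3), for $y,z\in\{\xi,\zeta\}$
\begin{equation}
\pi F(y,z)=\kappa\,y\bar z-z\bar y,\qquad\quad\bar zy=\kappa\,\bar yz .
\end{equation}

\begin{lemma}
If $\kappa=-1$, then $\alpha=\beta=0$ and $(\pi Y)^2=0$, and in $R\ot\U(\g)$
\begin{equation}
XH=(H-2\tau)X,\qquad YH=(H+2\tau)Y .
\end{equation}
If $\kappa=1$, then $X=Y=0$ and $(\pi H)^3=\Delta\cdot\pi H$, where
$\Delta=\tau^2-\alpha\beta$.
\end{lemma}

\begin{proof}
Use (3.4). If $\kappa=-1$, then $\bar\xi\xi=\bar\zeta\zeta=0$ and
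$\bar\zeta\xi=-\tau$, while
\[
\pi X=-2\xi\bar\xi,\qquad\pi H=-\xi\bar\zeta-\zeta\bar\xi,\qquad
\pi Y=-2\zeta\bar\zeta .
\]
Multiplying these matrices gives $(\pi Y)^2=0$, and also $[H,X]=2\tau X$ and
$[H,Y]=-2\tau Y$ in $R_0\ot\g$. If $\kappa=1$, then $X=Y=0$, and the matrix
$\pi H=\xi\bar\zeta-\zeta\bar\xi$ sends $\xi$ to $\tau\xi-\alpha\zeta$ and $\zeta$ to
$\beta\xi-\tau\zeta$. Hence its square multiplies both $\xi$ and $\zeta$ by $\Delta$.
\end{proof}

When $\kappa=1$ we adjoin to $R$ a central element $\delta$ with
$\delta^2=\Delta$, so that $R$ embeds in $R\oplus R\delta$. Define
\begin{equation}
K_k=\begin{cases}
\displaystyle(-1)^k\,\frac{(2k)!}{4^k\,k!^2}\ X^kY^k&\text{if }\kappa=-1,\\[3mm]
\displaystyle(H-k\tau)\prod_{r=1-k}^{k-1}(H+r\delta)&\text{if }\kappa=1 .
\end{cases}
\end{equation}
The second expression is even in $\delta$. So in both cases $K_k$ is an element
of $R\ot\U(\g)$ of bidegree $(2k,2k)$.

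\begin{theorem}
We have $\int K_k=Z_k$.
\end{theorem}

\begin{proof}
We check the conditions of Proposition 2.2. Let $G$ act on the $\xi_i$ and on the
$\zeta_i$ as on the coordinates of $V$. Then $X,H,Y,\alpha,\tau,\beta$ are
invariant. So is the functional (3.1), since it is built from the invariant
tensor $\sum_i\theta_ie_i\ot e_{-i}$. Hence $\int K_k\in\Z(\g)$, and its degree
is at most $2k$. Let $l<k$.

Suppose that $\kappa=-1$. In $V^{\ot l}$ the element $Y$ acts as a sum of $l$
commuting operators with square zero, so $Y^k$ acts as zero. The substitution
$F_{ij}\mapsto\delta_{ij}\omega_i$ turns $X$ into
$-2\sum_{i>0}\omega_i\xi_i\xi_{-i}$. So it turns $X^k$ into
\[
(-2)^kk!\,\sum_P\frac{\omega_P}{P!}\prod_{i\in P}\xi_i\xi_{-i},
\]
where $P$ runs over the ordered sequences of $k$ positive indices. The same
holds for $Y^k$ with $\zeta$ in place of $\xi$. By (3.1) only products of terms
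with the same $P$ contribute to $\int X^kY^k$, and
\[
\int\prod_{i\in P}\xi_i\xi_{-i}\zeta_i\zeta_{-i}
=\int\prod_{i\in P}\xi_i\zeta_{-i}\,\xi_{-i}\zeta_i=\frac{\ep^kP!^2}{(2k)!}\,.
\]
Thus the leading term of $\int K_k$ is
$(-\ep)^k\sum_P\omega_P^2=\sigma^ks_\mu(\lambda_1^2,\dots,\lambda_n^2)$.

Suppose that $\kappa=1$. In $V^{\ot l}$ the element $H$ acts as a sum of
commuting operators $h_1,\dots,h_l$ with $h_p^3=\delta^2h_p$. Regard
$\delta,h_1,\dots,h_l$ for a moment as indeterminates, and reduce
$\prod_{|r|<k}(h_1+\dots+h_l+r\delta)$ modulo the polynomials $h_p^3-\delta^2h_p$.
The remainder has degree at most $2$ in each $h_p$ and vanishes on
$\{0,\pm\delta\}^l$, so it is zero. Hence $K_k$ acts as zero in $V^{\ot l}$.
The leading term of $\int K_k$ is that of $\int H^{2k}$. By Lemma 3.1 it is the
trace of $\operatorname{diag}(\omega_i)^{\ot2k}$ on the image of $\Pi_{2k}$.
This is the coefficient of $z^{2k}$ in
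\[
\prod_i(1-\sigma z\omega_i)^{-\sigma}=\prod_{p=1}^n(1-z^2\lambda_p^2)^{-\sigma},
\]
which is again $\sigma^ks_\mu(\lambda_1^2,\dots,\lambda_n^2)$.
\end{proof}

\section{Capelli identities for $\so_N$ and $\spl_N$}

Throughout this section $\kappa=-1$. Put $\tilde F_{ij}=\theta_iF_{ij}$, and for an
ordered sequence $I$ of length $2k$ define
\[
\Phi_I=\frac1{2^kk!}\sum_{w\in S_{2k}}\chi(w)\,
\tilde F_{i_{w(1)},-i_{w(2)}}\cdots\tilde F_{i_{w(2k-1)},-i_{w(2k)}} .
\]
This is a Pfaffian for $\so_N$ and a Hafnian for $\spl_N$. Fix $M\ge1$, and let
$\gamma$ be the representation
$E_{ij}\mapsto\sum_{b=1}^Mx_{bi}\partial_{bj}$ of $\U(\gl_N)\supset\U(\g)$ by
differential operators. The next theorem is [MN, Theorem 4.1] for $\so_N$ and
[MN, Theorem 5.1] for $\spl_N$.

\begin{theorem}
Let $Z_k=C_k$ for $\so_N$ and $Z_k=D_k$ for $\spl_N$. Then
\[
Z_k=(-1)^k\sum_I\frac{\theta_I}{I!}\,\Phi_I\Phi_{I^*},\qquad\quad
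\gamma(\Phi_I)=\sum_B\frac1{B!}\sum_J\chi(JJ')\,\theta_J\,
\bigl|x_{b_pj_q}\bigr|\,\bigl|\partial_{b_p,-j'_q}\bigr| .
\]
Here $I$ runs over the ordered sequences of length $2k$, and $B$ over the ordered
sequences of length $k$ in $\{1,\dots,M\}$. The last sum is over the
$\binom{2k}k$ splittings of $I$ into subsequences $J,J'$ of length $k$, and
$\chi(JJ')$ is the value of $\chi$ on the permutation taking $I$ to
$(j_1,j'_1,\dots,j_k,j'_k)$.
\end{theorem}

\begin{proof}
By (3.3) we have
\[
\sigma X=\sum_{ij}\theta_i\theta_j\,\xi_i\xi_j\,\tilde F_{i,-j}
=2\sum_{ij}\theta_j\,\xi_i\xi_j\,E_{i,-j}.
\]
The first expression gives
\begin{equation}
(\sigma X)^k=2^kk!\,\sum_I\frac{\theta_I\,\xi_I}{I!}\,\Phi_I ,
\end{equation}
and likewise for $Y$. Substitute these expansions into Theorem 3.3 and use (3.2),
noting that $\theta_{I^*}=\theta_I$. This yields the first identity.

The second expression gives $\gamma(\sigma X)=2\sum_bL_bL'_b$, where
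$L_b=\sum_i\xi_ix_{bi}$ and $L'_b=\sum_j\theta_j\xi_j\partial_{b,-j}$. We have
\[
L'_bL_c-\sigma L_cL'_b=\delta_{bc}\,\langle\xi,\xi\rangle=0,
\]
because $\alpha=0$. So in $\gamma(\sigma X)^k$ the derivatives can be moved to the
right without producing extra terms. Comparing with (4.1) we get
\[
\gamma(\Phi_I)=\frac1{k!}\sum_{b_1,\dots,b_k}\ \sum_{w\in S_{2k}}\chi(w)
\prod_{p=1}^k\theta_{i_{w(2p-1)}}x_{b_pi_{w(2p-1)}}\
\prod_{p=1}^k\partial_{b_p,-i_{w(2p)}} .
\]
The permutations with a given set $\{w(1),w(3),\dots,w(2k-1)\}$ contribute
$\chi(JJ')\,\theta_J\,|x_{b_pj_q}|\,|\partial_{b_p,-j'_q}|$. This is symmetric in
$b_1,\dots,b_k$, and for $\sigma=-1$ it vanishes when two of them coincide.
Each ordered $B$ has $k!/B!$ rearrangements, and the second identity follows.
\end{proof}

\section{Trace formulas for $C_k$ and $D_k$}

In this section both signs $\sigma$ are allowed for each $\g$. Put $\eta=\ep/2$ and
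\[
F(u)=F-u-\eta,\qquad\quad Q=\sum_{ij}\theta_i\theta_j\,E_{ij}\ot E_{-i,-j}.
\]
Subscripts will indicate the factors of $V^{\ot m}$ in which an operator acts.
Define
\[
T_m(u)=\prod_{q=1}^m
\Bigl(1+\frac{Q_{1q}+\dots+Q_{q-1,q}}{2u+\sigma(q-1)}\Bigr)\,
F_q\bigl(u+\sigma(q-1)\bigr),
\]
with $q$ increasing from left to right. In [MN] the product $\Pi_mT_m(u)$ is
denoted by $F_{(1^m)}(u)$ for $\sigma=-1$ and by $F_{(m)}(u)$ for $\sigma=1$. The
normalizing factor is
\[
\varphi(u)=\frac{u+\eta+\sigma k}{u+\eta}\quad\text{if }\kappa=-1,\qquad\quad
\varphi(u)=1\quad\text{if }\kappa=1 .
\]
The two cases of the next theorem are [MN, Theorems 3.2 and 3.3].

\begin{theorem}
The function $\varphi(u)\tr\bigl(\Pi_{2k}T_{2k}(u)\bigr)$ is regular at
$u=-\sigma k-\eta$. Its value there is $C_k$ for $\sigma=-1$ and $D_k$ for $\sigma=1$.
\end{theorem}

We prove it by computing $f_m=[T_m(u)]$ for all $m$ and $u$. It is convenient to
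use the variable $v=\sigma(u+\eta)$ and to extend the scalars to $\CC(v)$. Let
$\nabla$ be the $\U(\g)$-linear even derivation with $\nabla\zeta_i=\xi_i$ and
$\nabla\xi_i=0$.

\begin{proposition}
We have $f_0=1$ and
\begin{equation}
f_{m+1}=f_m\cdot\bigl(H+(v+m)\tau\bigr)
+\frac{(\nabla f_m)\cdot\bigl(Y+(v+m)\beta\bigr)}{2v+m-\kappa}\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $T=T_m(u)$ and $S=F(u+\sigma m)=F-\sigma(v+m)$. Then
\[
S(\xi,\zeta)=H+(v+m)\tau,\qquad S(\zeta,\zeta)=Y+(v+m)\beta,\qquad
[TS_{m+1}]=f_m\,S(\xi,\zeta).
\]
For vectors in $V$ we have
$Q(z\ot z')=\langle z,z'\rangle\sum_i\theta_ie_i\ot e_{-i}$ and
$\sum_i\theta_i\langle y,e_{-i}\rangle\,e_i=y$. Therefore the form of
$TQ_{p,m+1}S_{m+1}$ is
\[
T(y_1,z_1,\dots,y_p,y_{m+1},\dots,y_m,z_m)\ S(z_p,z_{m+1}).
\]
It differs from the form of $TS_{m+1}$ by the exchange of the arguments $z_p$ and
$y_{m+1}$. Exchanging two variables in a monomial multiplies it by $\sigma$.
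Hence $[TQ_{p,m+1}S_{m+1}]$ equals $\sigma f_m^{(p)}S(\zeta,\zeta)$, where
$f_m^{(p)}$ is $T(\xi,\zeta,\dots,\xi,\zeta)$ with the $p$-th argument $\zeta$
replaced by $\xi$. Finally, $\sum_pf_m^{(p)}=\nabla f_m$ and
$\sigma(2u+\sigma m)=2v+m-\kappa$.
\end{proof}

The next two propositions solve this recurrence. Write
$(c)_r=c(c+1)\cdots(c+r-1)$. Recall that $\delta^2=\Delta$ for $\kappa=1$. For
$\kappa=-1$ set $\delta=\tau$. In both cases put
\[
H_r=H+(v+r)\,\delta .
\]

\begin{proposition}
If $\kappa=-1$, then
\[
f_m=m!\sum_{s+2r=m}P_sW_r,\qquad\text{where}\quad
P_s=\frac{H_0H_1\cdots H_{s-1}}{s!},\quad
W_r=\frac{X^rY^r}{4^r\,r!\,(v+1)_r}\,.
\]
\end{proposition}

\begin{proof}
Here $\beta=0$, $\nabla\tau=\nabla X=0$, $\nabla H=X$ and $\nabla Y=2H$.
Set $P_s=0$ for $s<0$. As a polynomial in $H$ and $\tau$, it satisfies
$P_s(H-\tau)=P_s-\tau P_{s-1}$. So by (3.5)
\[
\nabla P_s=\frac{P_s(H)-P_s(H-2\tau)}{2\tau}\,X
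=\bigl(P_{s-1}-\tfrac12\tau P_{s-2}\bigr)X,
\]
where the division is carried out in the polynomial ring. By (3.5) again, $W_r$
commutes with $H$, and $\nabla Y^r=2r\bigl(H+(r-1)\tau\bigr)Y^{r-1}$. Thus
\[
(\nabla W_r)\,Y=2r\bigl(H-(r+1)\tau\bigr)W_r,\qquad\quad
XW_{r-1}Y=4r(v+r)\,W_r .
\]
Assume the formula for $f_m$, and put $c=2v+m+1$. By (5.1), the element
$cf_{m+1}/m!$ is a sum over $r$ in which $W_r$ is multiplied on the left by
\[
P_s\Bigl(cH_m+2r\bigl(H-(r+1)\tau\bigr)\Bigr)
+4r(v+r)\bigl(P_{s+1}-\tfrac12\tau P_s\bigr),\qquad s=m-2r .
\]
Substitute $H=H_s-(v+s)\tau$ and $H_m=H_s+2r\tau$, and use $P_sH_s=(s+1)P_{s+1}$.
Since $c=2v+2r+s+1$, the coefficient of $\tau P_s$ is
\[
2r\bigl(c-(v+s+r+1)-(v+r)\bigr)=0 ,
\]
and the coefficient of $P_{s+1}$ is
\[
(c+2r)(s+1)+4r(v+r)=c\,(s+1+2r)=c\,(m+1).
\]
This is the formula for $f_{m+1}$.
\end{proof}

\begin{proposition}
If $\kappa=1$, then with $t=(\tau-\delta)/2$
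\[
f_m=\sum_{r=0}^m\binom mr\,(2v+m-1)_r\ t^r\,H_rH_{r+1}\cdots H_{m-1}.
\]
\end{proposition}

\begin{proof}
Here $X=Y=0$, and all the elements involved commute. We have
$\nabla H=\nabla\alpha=0$, $\nabla\tau=\alpha$ and $\nabla\beta=2\tau$. So
$\nabla\Delta=0$, and we may extend $\nabla$ by $\nabla\delta=0$. Then
$\beta\,\nabla t=\alpha\beta/2=2t(t+\delta)$. Put
\[
c=2v+m-1,\qquad d_r=\binom mr(c)_r,\qquad
g_r=t^rH_r\cdots H_{m-1},\qquad g'_r=t^rH_r\cdots H_m .
\]
Assume that $f_m=\sum_rd_rg_r$. Since $H+(v+m)\tau=H_m+2(v+m)t$, the recurrence
(5.1) gives
\[
f_{m+1}=\sum_rd_r\,g'_r+\frac{2(v+m)}c\,\sum_rd_r\bigl((c+r)\,t+r\delta\bigr)g_r .
\]
We have $(r+1)d_{r+1}=(m-r)(c+r)d_r$ and $t\,g_r+(m-r)\delta\,g_{r+1}=g'_{r+1}$.
So shifting the index in the terms with $\delta$ turns the last sum into
$\sum_r(c+r)\,d_r\,g'_{r+1}$. Note that $2(v+m)=c+m+1$. Thus in $f_{m+1}$ the
coefficient of $g'_0$ is $1$, and for $r\ge1$ the coefficient of $g'_r$ is
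\[
(c+1)_{r-1}\Bigl(c\binom mr+(c+m+1)\binom m{r-1}\Bigr)
=(c+1)_{r-1}\,(c+r)\binom{m+1}r=\binom{m+1}r(c+1)_r\,.
\]
This is the formula for $f_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem 5.1]
The point $u=-\sigma k-\eta$ is $v=-k$. By Lemma 3.1 and Theorem 3.3 it suffices
to show that $\varphi\cdot f_{2k}$ is regular there and takes the value $K_k$.

Let $\kappa=-1$, so that $\varphi=(v+k)/v$. In Proposition 5.3 with $m=2k$ only the
term $r=k$ has a pole at $v=-k$. The other terms are annihilated by $\varphi$ at
this point, and
\[
\varphi\cdot(2k)!\,W_k=\frac{(2k)!}{4^k\,k!\,(v)_k}\,X^kY^k .
\]
Since $(-k)_k=(-1)^kk!$, the value is $K_k$.

Let $\kappa=1$, so that $\varphi=1$. By Proposition 5.4 the element $f_{2k}$ is a
polynomial in $v$. For $m=2k$ and $v=-k$ we have $2v+m-1=-1$, so only the terms
$r=0$ and $r=1$ survive. Their sum is
\[
(H_0-2kt)\,H_1\cdots H_{2k-1}=(H-k\tau)\prod_{r=1-k}^{k-1}(H+r\delta)=K_k .
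\qedhere
\]
\end{proof}

\end{document}
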